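\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathrm{H}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\act}[2]{{}^{#1}#2}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lien}{lien}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{A short proof of the Hasse principle and weak approximation\\
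for Borovoi--Kunyavski\u{\i} homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen Manh Linh's theorem that certain homogeneous spaces of $\SL_n$ introduced by Borovoi and Kunyavski\u{\i} satisfy the Hasse principle and weak approximation. Both properties are deduced together from the vanishing of the group $\Sha^1_\omega$ of one twisted Galois module.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Interest of the problem}

A smooth variety $X$ over a number field $k$ satisfies the \emph{Hasse principle} if it has a $k$-point as soon as it has a point over every completion $k_v$. When $X(k)\neq\varnothing$, it satisfies \emph{weak approximation} if $X(k)$ is dense in $\prod_v X(k_v)$. For homogeneous spaces of connected linear groups, Colliot-Th\'el\`ene has conjectured that every failure of these properties comes from the Brauer--Manin obstruction \cite[Conjecture 14.1.2]{CTS21}. The essential case is that of $\SL_n$ acting with finite stabilizers \cite{DLA19}. Abelian stabilizers were treated by Borovoi \cite{Bor96}, and supersolvable ones by Harpaz and Wittenberg \cite{HW20}.

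While looking for counterexamples to the Hasse principle, Borovoi and Kunyavski\u{\i} \cite{BK97,BK01} introduced a family of stabilizers of nilpotency class $2$. Nguyen Manh Linh \cite{Lin24} proved that the corresponding spaces satisfy both the Hasse principle and weak approximation. He also observed that, because of the Galois action, these stabilizers need not be supersolvable.

We know of two earlier routes to his theorem. The proof in \cite{Lin24} turns the problem into a system of equations between symbols over an extension of $k$, by following cup products and localizations through Shapiro's isomorphism. It solves this system with a global existence theorem for symbols. Weak approximation then requires a comparison of nonabelian cocycles and a second duality argument. Alternatively, one can combine the computation of the unramified Brauer group in \cite[\S4 and Proposition 5.4]{Lin24} with Demeio's recent proof of the conjecture for all finite solvable stabilizers \cite[Theorem 1.1]{Dem26}, which rests on a difficult fibration theorem.

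The proof given here treats the two properties at once, and uses no symbols, Brauer groups or fibration theorems. Its general plan is to twist an abelian normal subgroup by a cocycle prescribed at auxiliary places, and then to apply Poitou--Tate duality. We take this plan from Demarche, Lucchini Arteche and Neftin \cite[\S\S3--4]{DLAN17}. They use it to prove approximation away from the bad places for $\SL_n/G$, when $G$ is an iterated semidirect product of abelian $k$-groups; Harari \cite{Har07} had earlier studied these quotients by the fibration method. The new step is Proposition \ref{propKey}, which lets the plan work at all places and without a rational point. It exploits a remark on pure tensors, Lemma \ref{lemF}(1), that Linh used to compute the geometric unramified Brauer group. No result of these papers is assumed below.

\subsection{Notation and conventions}

Throughout, $k$ is a number field, $\Omega_k$ is its set of places, and $K$ stands for $k$ or one of the $k_v$. We put $\Gamma_K=\Gal(\ol K/K)$ and fix embeddings $\ol k\subseteq\ol{k_v}$, so that $\Gamma_{k_v}\subseteq\Gamma_k$. A finite $k$-group is a finite group $G$ with a continuous action $f\mapsto\act{\sigma}{f}$ of $\Gamma_k$; its centre is $Z(G)$. The Galois action on matrices and on points of varieties is written $\sigma(\cdot)$. All cochains are continuous.

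If $B$ is a finite $\Gamma_k$-module killed by $e$, its dual is $\hat B=\Hom(B,\mu_e)$, and we write $\mu_e$ additively. For a finite set $S\subseteq\Omega_k$, let $\Sha^r_S(k,B)$ be the group of classes in $\Hc^r(k,B)$ that vanish at all $v\notin S$. Put $\Sha^r=\Sha^r_\varnothing$ and $\Sha^r_\omega=\bigcup_S\Sha^r_S$.

We use Chebotarev's density theorem, the triviality of $\Hc^1(K,\SL_n)$, weak approximation for $\SL_n$, and the following standard parts of Poitou--Tate duality for a finite $\Gamma_k$-module $B$ \cite[\S8.6, Theorem 8.6.7 and Lemma 9.2.2]{NSW08}.
\begin{itemize}
\item[(PT1)] A class in $\Hc^2(k,B)$ vanishes at all but finitely many places.
\item[(PT2)] The finite groups $\Sha^2(k,B)$ and $\Sha^1(k,\hat B)$ are dual.
\item[(PT3)] For finite $S$, the cokernel of $\Hc^1(k,B)\to\prod_{v\in S}\Hc^1(k_v,B)$ is dual to $\Sha^1_S(k,\hat B)/\Sha^1(k,\hat B)$.
\end{itemize}

\subsection{Statements of the main theorems}\label{subsecStatements}

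Let $A$ be a finite abelian group of exponent $e$, and assume that $\mu_e\subseteq k$. Let $L/k$ be a finite Galois extension with group $\gfrak$. Let $M=\Ind_{\Gamma_k}^{\Gamma_L}A$ be the module of functions $\gfrak\to A$, with $\Gamma_k$ acting by right translation. Then $M\otimes M$ is the module of functions $\gfrak\times\gfrak\to A\otimes A$, and the constant functions form a copy of $A\otimes A$. Let
\[
\phi\colon M\otimes M\longrightarrow Z:=(M\otimes M)/(A\otimes A)
\]
be the quotient map. Let $F$ be the set $Z\times M\times M$, with the group law
\begin{equation}\label{eqLaw}
(z,x,y)(z',x',y')=\bigl(z+z'+\phi(x\otimes y'),\ x+x',\ y+y'\bigr)
\end{equation}
and the coordinatewise action of $\Gamma_k$. The following are the two main theorems of \cite{Lin24}. The Springer lien is recalled in \S\ref{subsecSpaces}.

\begin{mainthm}\label{thmA}
Every homogeneous space $X$ of $\SL_n$ over $k$ with Springer lien $\lien(F)$ satisfies the Hasse principle.
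\end{mainthm}

\begin{mainthm}\label{thmB}
Every such space that has a $k$-point satisfies weak approximation.
\end{mainthm}

In \S\ref{secConstruction} we check that the $\SL_n(K)$-orbits in $X(K)$ are described by triples of $1$-cochains $(z,x,y)$ such that
\[
\mathrm dx=0,\qquad \mathrm dy=0,\qquad \mathrm dz+\phi(x\cup y)=\beta,
\]
where $\beta$ is a $2$-cocycle attached to $X$ (we leave aside here the abelian case $L=k$). Once $x$ is fixed, this is a linear problem for $(z,y)$, with coefficients in a module $N_x$. In \S\ref{secMain} we show that $\Sha^1_\omega(k,\hat N_x)=0$ whenever $x(\Gamma_L)=M$, and that such an $x$ can be prescribed at finitely many places. Poitou--Tate duality then solves the linear problem.

\section{The Borovoi--Kunyavski\u{\i} construction}\label{secConstruction}

\subsection{Cocycles and homogeneous spaces}\label{subsecSpaces}

This subsection recalls, with proof, a standard dictionary; compare \cite[\S7]{Bor93} and \cite[\S1.2]{Har07}. Let $G$ be a finite $k$-group and let $\beta$ be a $2$-cocycle of $\Gamma_k$ with values in $Z(G)$. We write $\Hc^1_\beta(K,G)$ for the set of cochains $f\colon\Gamma_K\to G$ such that
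\begin{equation}\label{eqBeta}
f_\sigma\,\act{\sigma}{f_\tau}=\beta_{\sigma,\tau}\,f_{\sigma\tau}\qquad(\sigma,\tau\in\Gamma_K),
\end{equation}
modulo the equivalence $f_\sigma\sim u^{-1}f_\sigma\,\act{\sigma}{u}$ for $u\in G$.

Let $X$ be a right homogeneous space of $\SL_n$ and let $P\in X(\ol k)$. Choose a locally constant map $\sigma\mapsto g_\sigma\in\SL_n(\ol k)$ with $\sigma(P)=Pg_\sigma$. To say that $X$ has \emph{Springer lien} $\lien(F)$ means that the stabilizer of $P$ can be identified with $F$ in such a way that
\begin{equation}\label{eqLien}
g_\sigma\,\sigma(f)\,g_\sigma^{-1}=\act{\sigma}{f}\qquad(f\in F)
\end{equation}
holds for each $\sigma$ up to an inner automorphism of $F$. After multiplying $g_\sigma$ on the left by a locally constant function with values in $F$, we may assume that \eqref{eqLien} holds exactly.

\begin{lem}\label{lemDictionary}
For such an $X$, there are a $2$-cocycle $\beta$ with values in $Z(F)$ and bijections $X(K)/\SL_n(K)\simeq\Hc^1_\beta(K,F)$ that commute with localization.
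\end{lem}

\begin{proof}
Since $Pg_{\sigma\tau}=\sigma\tau(P)=Pg_\sigma\sigma(g_\tau)$, we have $g_{\sigma\tau}=\beta_{\sigma,\tau}\,g_\sigma\sigma(g_\tau)$ with $\beta_{\sigma,\tau}\in F$. By \eqref{eqLien}, $\beta_{\sigma,\tau}$ is central in $F$. Expanding $g_{\sigma\tau\upsilon}$ in two ways gives the cocycle identity $\beta_{\sigma\tau,\upsilon}\,\beta_{\sigma,\tau}=\beta_{\sigma,\tau\upsilon}\,\act{\sigma}{\beta_{\tau,\upsilon}}$.

For $h\in\SL_n(\ol K)$, the point $Ph$ is $K$-rational if and only if
\begin{equation}\label{eqH}
f_\sigma:=h\,\sigma(h)^{-1}g_\sigma^{-1}
\end{equation}
lies in $F$ for all $\sigma\in\Gamma_K$. On the other hand, every cochain $f\colon\Gamma_K\to F$ satisfies
\[
f_\sigma g_\sigma\cdot\sigma(f_\tau g_\tau)=f_\sigma\,\act{\sigma}{f_\tau}\,\beta_{\sigma,\tau}^{-1}\,g_{\sigma\tau}.
\]
So \eqref{eqBeta} holds if and only if $\sigma\mapsto f_\sigma g_\sigma$ is a cocycle in $\SL_n(\ol K)$. As $\Hc^1(K,\SL_n)=1$, this means that $f$ has the form \eqref{eqH}, and $h$ is then unique up to right multiplication by $\SL_n(K)$. Replacing $h$ by $u^{-1}h$ with $u\in F$ replaces $f_\sigma$ by $u^{-1}f_\sigma\,\act{\sigma}{u}$. Hence both sets in the statement are identified with $F\backslash\{h: Ph\in X(K)\}/\SL_n(K)$.
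\end{proof}

\subsection{The stabilizer}

\begin{lem}\label{lemF}
The objects of \S\ref{subsecStatements} have the following properties.
\begin{enumerate}
\item The map $\phi$ is surjective, and its kernel is generated by pure tensors.
\item The group $\Gamma_L$ acts trivially on $M$, $Z$, $\mu_e$ and $\hat M$, and $\Hc^1(\gfrak,\hat M)=0$.
\item If $L=k$, then $F$ is abelian. Otherwise $Z(F)=Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel is generated by the tensors $a\otimes a'$, where $a,a'\in M$ are constant functions.

(2) The first assertion is clear. The module $M$ is a direct sum of subgroups permuted simply transitively by $\gfrak$. So is $\hat M$, which is therefore an induced $\gfrak$-module.

(3) If $L=k$, then $Z=0$ and $F=M\oplus M$. Suppose that $L\neq k$. By \eqref{eqLaw}, an element $(z,x,y)$ is central if and only if the functions $x\otimes m$ and $m\otimes y$ are constant for all $m\in M$. Let $a$ generate a direct factor $\mathbb Z/e$ of $A$, so that tensoring with $a$ embeds $A$ in $A\otimes A$. Take $m(1)=a$ and $m(g)=0$ for $g\ne1$. Then $x\otimes m$ takes the value $0$. If it is constant, then $x(g)\otimes a=0$ for all $g$, so $x=0$. The same argument applies to $y$.
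\end{proof}

\subsection{A calculation with cocycles}

Let $x\colon\Gamma_k\to M$ be a $1$-cocycle. We denote by $N_x$ the abelian group $Z\oplus M$ with the action
\begin{equation}\label{eqTwist}
\sigma*(z,y)=\bigl(\act{\sigma}{z}+\phi(x_\sigma\otimes\act{\sigma}{y}),\ \act{\sigma}{y}\bigr).
\end{equation}
This is the twist by $x$ of the kernel of the middle projection $p\colon F\to M$. It contains $Z$ as a $\Gamma_k$-submodule, with quotient $M$. If $\beta$ is a $2$-cocycle with values in $Z$, then $p$ induces a map $p_*\colon\Hc^1_\beta(K,F)\to\Hc^1(K,M)$.

\begin{lem}\label{lemFibre}
The rule $(z,y)\mapsto(z,x,y)$ defines maps $i_x\colon\Hc^1_\beta(K,N_x)\to\Hc^1_\beta(K,F)$ that commute with localization. The image of $i_x$ is the fibre of $p_*$ over the class of $x$.
\end{lem}

\begin{proof}
By \eqref{eqLaw}, condition \eqref{eqBeta} for the cochain $(z,x,y)$ reads
\[
(z_\sigma,y_\sigma)+\sigma*(z_\tau,y_\tau)=(\beta_{\sigma,\tau},0)+(z_{\sigma\tau},y_{\sigma\tau}),
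\]
which is condition \eqref{eqBeta} for $(z,y)$ in $N_x$. The equivalence given by $u=(\zeta,0,\eta)$ fixes $x$ and adds $\sigma*(\zeta,\eta)-(\zeta,\eta)$ to $(z_\sigma,y_\sigma)$. Thus $i_x$ is well defined. The equivalence given by $u=(0,\xi,0)$ adds $\act{\sigma}{\xi}-\xi$ to the middle coordinate. So every class in the fibre has a representative whose middle coordinate is exactly $x$.
\end{proof}

\section{The main results}\label{secMain}

\subsection{Two arithmetic lemmas}

Both lemmas are well known. In each, $B$ is a finite $\Gamma_k$-module.

\begin{lem}\label{lemChebotarev}
If a cocycle $c$ represents a class in $\Sha^1_\omega(k,B)$, then $c_\sigma\in(\sigma-1)B$ for every $\sigma\in\Gamma_k$.
\end{lem}

\begin{proof}
The cocycle $c$ and the action on $B$ factor through a finite quotient of $\Gamma_k$. By Chebotarev's theorem, the image of $\sigma$ lies in a decomposition group above a place at which $[c]$ vanishes. On that group, $c$ is a coboundary.
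\end{proof}

\begin{lem}\label{lemAbelian}
Assume that $\Sha^1_\omega(k,\hat B)=0$. Let $\beta$ be a $2$-cocycle with values in $B$ such that $\Hc^1_\beta(k_v,B)\neq\varnothing$ for all $v$. Then $\Hc^1_\beta(k,B)\to\prod_{v\in S}\Hc^1_\beta(k_v,B)$ is surjective for every finite $S\subseteq\Omega_k$.
\end{lem}

\begin{proof}
Here \eqref{eqBeta} says that $\mathrm df=\beta$. So $\Hc^1_\beta(K,B)$ is nonempty exactly when $[\beta]=0$ in $\Hc^2(K,B)$, and it is then a torsor under $\Hc^1(K,B)$. By hypothesis $[\beta]\in\Sha^2(k,B)$, and this group is zero by (PT2). Hence $\Hc^1_\beta(k,B)\neq\varnothing$, and surjectivity follows from (PT3).
\end{proof}

\subsection{Choice of the twist}

\begin{lem}\label{lemChoice}
Let $S\subseteq\Omega_k$ be finite, and let $\xi_v\in\Hc^1(k_v,M)$ for $v\in S$. There is a cocycle $x\colon\Gamma_k\to M$ whose class localizes to $\xi_v$ for all $v\in S$, and such that $x(\Gamma_L)=M$.
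\end{lem}

\begin{proof}
By Lemma \ref{lemChebotarev}, a cocycle representing a class in $\Sha^1_\omega(k,\hat M)$ vanishes on $\Gamma_L$. Hence $\Sha^1_\omega(k,\hat M)\subseteq\Hc^1(\gfrak,\hat M)=0$. By (PT3), a class in $\Hc^1(k,M)$ can therefore be prescribed at any finite set of places.

Choose distinct finite places $v_m\notin S$ that split completely in $L$, one for each $m\in M$. Prescribe $\xi_v$ at $v\in S$, and at $v_m$ prescribe the unramified homomorphism sending Frobenius to $m$. Since $\Gamma_{k_{v_m}}\subseteq\Gamma_L$ acts trivially on $M$, any cocycle $x$ with these localizations restricts to that homomorphism. So $m\in x(\Gamma_L)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{propKey}
If $x\colon\Gamma_k\to M$ is a cocycle with $x(\Gamma_L)=M$, then $\Sha^1_\omega(k,\hat N_x)=0$.
\end{prop}

\begin{proof}
We view $\hat M$ as the submodule of $\hat N_x$ consisting of the characters that vanish on $Z$. For $\tau\in\Gamma_L$ and $\psi\in\hat N_x$, formula \eqref{eqTwist} gives
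\begin{equation}\label{eqDual}
(\act{\tau}{\psi}-\psi)(z,y)=-\psi\bigl(\phi(x_\tau\otimes y),0\bigr).
\end{equation}
The elements $\phi(x_\tau\otimes y)$ generate $Z$, so $(\hat N_x)^{\Gamma_L}=\hat M$.

Let $c$ represent a class in $\Sha^1_\omega(k,\hat N_x)$. By Lemma \ref{lemChebotarev}, each $c_\tau$ with $\tau\in\Gamma_L$ has the form \eqref{eqDual}, for some $\psi$ depending on $\tau$. Consequently
\begin{equation}\label{eqVanish}
c_\tau\in\hat M,\qquad\text{and}\qquad c_\tau(y)=0\ \text{ whenever }\ \phi(x_\tau\otimes y)=0.
\end{equation}
In particular $c|_{\Gamma_L}$ is a homomorphism to $\hat M$, and it vanishes on the kernel of the surjective homomorphism $x|_{\Gamma_L}$. So there is a homomorphism $b\colon M\otimes M\to\mu_e$ with
\[
c_\tau(y)=b(x_\tau\otimes y)\qquad(\tau\in\Gamma_L,\ y\in M).
\]
By \eqref{eqVanish}, $b$ kills every pure tensor in $\Ker\phi$. These tensors generate $\Ker\phi$, so $b=\chi\circ\phi$ for some $\chi\in\hat Z$. Define $\psi\in\hat N_x$ by $\psi(z,y)=-\chi(z)$. Then \eqref{eqDual} gives $c_\tau=\act{\tau}{\psi}-\psi$ for all $\tau\in\Gamma_L$.

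By the inflation--restriction sequence, $[c]$ comes from $\Hc^1(\gfrak,(\hat N_x)^{\Gamma_L})=\Hc^1(\gfrak,\hat M)$. This group is zero by Lemma \ref{lemF}(2).
\end{proof}

\subsection{Hasse principle and weak approximation}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Suppose we are given a point $Q_v\in X(k_v)$ for every $v$, and a finite set $S\subseteq\Omega_k$. We must find $k$-points of $X$ arbitrarily close to $(Q_v)_{v\in S}$. Let $\beta$ be as in Lemma \ref{lemDictionary}, and let $\alpha_v\in\Hc^1_\beta(k_v,F)$ be the class of $Q_v$. We claim that some $\alpha\in\Hc^1_\beta(k,F)$ localizes to $\alpha_v$ for all $v\in S$.

If $L=k$, then $F$ is abelian and $\Gamma_k$ acts trivially on $\hat F$. So $\Sha^1_\omega(k,\hat F)=0$ by Lemma \ref{lemChebotarev}, and the claim follows from Lemma \ref{lemAbelian}.

If $L\ne k$, then $\beta$ takes values in $Z$ by Lemma \ref{lemF}(3). Using (PT1), enlarge $S$ so that $[\beta]$ vanishes in $\Hc^2(k_v,Z)$ for all $v\notin S$. Let $x$ be given by Lemma \ref{lemChoice} for the classes $\xi_v=p_*(\alpha_v)$. Then $\Hc^1_\beta(k_v,N_x)$ is nonempty at every place:
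\begin{itemize}
\item for $v\in S$, Lemma \ref{lemFibre} gives $\nu_v\in\Hc^1_\beta(k_v,N_x)$ with $i_x(\nu_v)=\alpha_v$;
\item for $v\notin S$, the cocycle $\beta$ is a coboundary over $k_v$ already in the submodule $Z\subseteq N_x$.
\end{itemize}
By Proposition \ref{propKey} and Lemma \ref{lemAbelian}, some $\nu\in\Hc^1_\beta(k,N_x)$ localizes to $\nu_v$ for all $v\in S$. The class $\alpha=i_x(\nu)$ proves the claim.

By Lemma \ref{lemDictionary}, $\alpha$ is the class of a point $Q\in X(k)$. This proves Theorem \ref{thmA}. Moreover, for $v\in S$ we have $Q_v=Qs_v$ with $s_v\in\SL_n(k_v)$. If $s\in\SL_n(k)$ is close to $(s_v)_{v\in S}$, then $Qs\in X(k)$ is close to $(Q_v)_{v\in S}$. This proves Theorem \ref{thmB}.
\end{proof}

\begin{rmk}
The argument proves more. Let $k$ be any number field, $M$ any finite $\Gamma_k$-module with $\Sha^1_\omega(k,\hat M)=0$, and $\phi\colon M\otimes M\to Z$ an equivariant surjection whose kernel is generated by pure tensors. Define $F$ by \eqref{eqLaw}, and assume that $Z(F)=Z$. Then Theorems \ref{thmA} and \ref{thmB} hold for $F$.

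To see this, take for $L$ a finite Galois extension splitting $M$ and $\mu_{\exp(M)}$. The vanishing needed in Lemma \ref{lemChoice} is now a hypothesis, and only the last sentence of the proof of Proposition \ref{propKey} has to be replaced. At that point we may assume that $c$ is inflated from a cocycle $\gfrak\to\hat M$. As $x(\Gamma_L)=M$, each $g\in\gfrak$ has a lift $\sigma$ with $x_\sigma=0$. This $\sigma$ preserves the decomposition $\hat N_x=\hat Z\oplus\hat M$, so Lemma \ref{lemChebotarev} gives $c_g\in(g-1)\hat M$. Thus $c$ is a coboundary in $\hat M$ on every cyclic subgroup of $\gfrak$, hence at every place unramified in $L$. Its class therefore comes from $\Sha^1_\omega(k,\hat M)=0$.

The hypothesis on pure tensors cannot be dropped. In Linh's counterexamples to the Hasse principle \cite{Lin26}, one has $\mu_p\subseteq k$, the module $M=\mathbb F_p^d$ is constant, and $\Ker\phi$ is generated by the identity matrix.
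\end{rmk}

\end{document}
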